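\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}[1]{\mathrm{O}(#1)}
\newcommand{\SO}[1]{\mathrm{SO}(#1)}
\newcommand{\Sp}[1]{\mathrm{Sp}(#1)}
\newcommand{\Spin}[1]{\mathrm{Spin}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{asrt}{Assertion}
\newtheorem{obs}[asrt]{Observation}
\newtheorem{lemma}[asrt]{Lemma}
\newtheorem{prop}[asrt]{Proposition}
\numberwithin{asrt}{section}

\begin{document}

\subjclass[2020]{Primary: 57S17, 57M60. Secondary: 20D05, 20F55.}
\title[Finite symmetries of homology $4$-spheres]{Finite Symmetries of Homology $4$-Spheres\\ without Classification Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof that a finite group acting locally linearly and preserving
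orientation on a homology $4$-sphere embeds in $\SO{5}$. The known proof uses the
Gorenstein--Harada classification of simple groups and a case study of the
generalized Fitting subgroup. We replace the case study by three explicit
representations, and the classification by an argument with root systems and a
count of elements.
\end{abstract}

\maketitle

A finite group action on $S^4$ need not be conjugate to a linear one; for
instance, its fixed-point set may be a knotted $2$-sphere. It is natural to ask
whether at least the group is linear ({\it cf.} \cite{Ed}). For locally linear
actions which preserve orientation the answer is given by the following theorem
of Chen, Kwasik and Schultz \cite{CKS}, which builds on work of Mecchia and
Zimmermann \cite{MZ0,MZ}. A homology $4$-sphere is a closed topological manifold
with the integral homology of $S^4$, and all actions are effective.

\begin{thm}\label{thm:main}
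Every finite group $G$ with a locally linear, orientation preserving action on a
homology $4$-sphere $\Sigma$ embeds in $\SO{5}$.
\end{thm}

The known proof is spread over three papers. In \cite{MZ0} the simple groups
which act are found by going through the Gorenstein--Harada list \cite{GH} of
simple groups of sectional $2$-rank at most four. In \cite{MZ} the generalized
Fitting subgroup is analyzed, with the help of the lists of finite subgroups of
$\SO{4}$ and $\OO{4}$ and of the perfect groups of order $960$. This leaves the
solvable groups which interchange two points of $\Sigma$. These are the subject
of \cite{CKS}, where the Fitting subgroup is examined again, case by case.

The proof below uses no result of these papers and none of these lists. A group
which interchanges two points, solvable or not, is handled by a single
construction: we induce a half-spin representation at one of the points and
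obtain a homomorphism to $\Sp{2}/\{\pm1\}=\SO{5}$. This is Lemma~\ref{lem:pair},
and it alone replaces the argument of \cite{CKS}. For simple groups we observe
that involutions with isolated fixed points behave like the negatives of
reflections. This rules them out, and a count of elements then gives $|G|=60$ or
$360$. The deepest group-theoretic result used is Glauberman's $Z^*$-theorem; the
odd order theorem is not needed.

Several ideas are borrowed. The study of the fixed-point set of a normal subgroup
by means of Borel's formula comes from \cite{MZ0,MZ}, and the embedding in
Lemma~\ref{lem:sphere} is obtained differently in \cite[Lemma 3]{MZ}. The use of
the fixed-point formula of Atiyah and Bott at the two points comes from
\cite{CKS}, and the detection of fixed-point dimensions by spin lifts goes back
to \cite{AB}. Maximal commuting sets of involutions are a tool of Fischer
\cite{Fi}. Our count is of the classical kind found in \cite{BSW}.

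The paper has two parts. The first treats groups with a nontrivial Abelian normal
subgroup. The second treats simple groups and concludes the proof.

\section{Groups with an Abelian normal subgroup}

We use four standard facts about transformation groups.

\begin{itemize}
\item[(F1)] {\it Smith theory} \cite[Chapter III]{Br}. The fixed-point set of a
$p$-subgroup is a mod $p$ homology sphere, which is nonempty and of even
codimension if $p$ is odd. An equivariant map of degree $\pm1$ from $\Sigma$ to a
linear $4$-sphere restricts to a mod $p$ homology equivalence between the
fixed-point sets of any element of prime order $p$.
\item[(F2)] {\it Borel's formula} \cite[XIII.2.3]{Bo}. If
$A\cong\ZZ_2\times\ZZ_2$ (a {\it four-group}), then
$\sum_{1\ne a\in A}\dim\Sigma^a=4+2\dim\Sigma^A$, where $\dim\emptyset=-1$.
\item[(F3)] {\it The $G$-signature theorem} (\cite{AB}; \cite[\S14B]{W} for
locally linear actions). If an element of odd prime order has exactly two fixed
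points, with oriented rotation angles $(\alpha_1,\beta_1)$ and
$(\alpha_2,\beta_2)$, then $\sum_i\cot(\alpha_i/2)\cot(\beta_i/2)=0$.
\item[(F4)] Finite group actions on $S^1$ and $S^2$ are conjugate to orthogonal
ones.
\end{itemize}

For $g\neq1$ the set $\Sigma^g$ is a submanifold of even codimension, and it is
nonempty by the Lefschetz theorem. Applying (F1) to a power of $g$ of prime
order, and then (F4), we see that {\it $\Sigma^g$ is a $0$-sphere or a
$2$-sphere}. Accordingly an involution is said to be of {\it type $0$} or of
{\it type $2$}. By (F2), every four-group contains an involution of type $2$.

Let $C\Sigma$ be the cone on $\Sigma$. The Borel cohomology
$H^*_G(C\Sigma,\Sigma;\ZZ_2)$ is free over $H^*(G;\ZZ_2)$ on a Thom class $U$ of
degree $5$. Define $\omega\in H^2(G;\ZZ_2)$ by $\mathrm{Sq}^2U=\omega U$. If $V$
is a $5$-dimensional representation of $K\subset G$ and there is a $K$-map
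$\Sigma\to S(V)$ of degree $\pm1$, then $\omega|_K=w_2(V)$ by naturality. For
example, let $T_x$ be the representation of $G_x$ in a linear chart at $x$.
Collapsing the complement of the chart shows that $\omega|_{G_x}=w_2(T_x)$.

A {\it model} of $K\subset G$ is an embedding $\pi:K\to\SO{5}$ with
$w_2(\pi)=\omega|_K$. For a group of order two, $w_2$ is zero if the
$(-1)$-eigenspace has dimension $4$, and nonzero if it has dimension $2$. Since
every involution has a fixed point, it follows that
\begin{equation}\label{eq:type}
\text{\it an involution $t\in K$ has type $0$ if and only if $-\pi(t)$ is a reflection.}
\end{equation}

\begin{prop}\label{prop:local}
The normalizer of any nontrivial cyclic subgroup of $G$ has a model. If $G$ has a
nontrivial Abelian normal subgroup, then $G$ embeds in $\SO{5}$.
\end{prop}

The proof rests on two lemmas, one for each kind of fixed-point set.

\begin{lemma}\label{lem:sphere}
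Suppose that $K\subset G$ preserves a $2$-sphere $S=\Sigma^g$. Then $K$ has a
model $V$ which admits a $K$-map $\Sigma\to S(V)$ of degree $\pm1$.
\end{lemma}

\begin{proof}
By (F4), identify $S$ with the unit sphere of a representation $V_3$ of $K$.
Extend this identification and average it, to get a $K$-map $j:\Sigma\to V_3$.

By duality, $X=\Sigma\setminus S$ is connected and $H^1(X;\ZZ)\cong\ZZ$. Let $K$
act on this group by $\epsilon:K\to\{\pm1\}$, and let $f:X\to S^1\subset\CC$
represent a generator. The product $\prod_{k\in K}(f\circ k)^{\epsilon(k)}$ is
homotopic to $f^{|K|}$, so it equals $f_0^{|K|}$ for some $f_0$ homotopic to $f$.
Composing with $k$ raises the product to the power $\epsilon(k)$, and therefore
$f_0\circ k=c_kf_0^{\epsilon(k)}$ for a constant $c_k\in S^1$. Thus $f_0$ is a
$K$-map to the unit circle of a $2$-dimensional representation $V_2$.

Let $d$ be the distance from $S$ in an invariant metric, and let
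$V=V_2\oplus V_3$. The $K$-map $(d\cdot f_0,j):\Sigma\to V$ never vanishes, so it
gives a $K$-map $\Sigma\to S(V)$. A point of $S(V_3)$ has exactly one preimage.
The local degree there is $\pm1$, because $f_0$ has degree $\pm1$ on a meridian
of $S$. Hence the map has degree $\pm1$. It follows that $K$ preserves the
orientation of $V$, that $w_2(V)=\omega|_K$, and, by (F1), that $V$ is faithful.
\end{proof}

\begin{lemma}\label{lem:pair}
If $K\subset G$ preserves a pair of points $\{p,q\}$, then $K$ has a model.
\end{lemma}

\begin{proof}
If $K$ fixes $p$, take $T_p\oplus\RR$. Otherwise $H=K_p$ has index two; choose
$\lambda\in K\setminus H$ of $2$-power order. Let $\widetilde K$ be the central
extension of $K$ by $\{\pm1\}$ with class $\omega|_K$. Since
$\omega|_H=w_2(T_p)$, the preimage $\widetilde H$ of $H$ has a homomorphism
$$(l,r):\widetilde H\to\Sp{1}\times\Sp{1}=\Spin{4},\qquad -1\mapsto(-1,-1),$$
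such that $\widetilde H$ acts on $T_p=\HH$ by $v\mapsto lvr^{-1}$. Induce the
quaternionic representation $l$ to $\widetilde K$. We obtain
$\sigma:\widetilde K\to\Sp{2}=\Spin{5}$ with $\sigma(-1)=-1$, and hence
$$\pi:K\to\Sp{2}/\{\pm1\}=\SO{5},\qquad w_2(\pi)=\omega|_K.$$

It remains to show that $\pi$ is injective. Suppose that $h\in\ker\pi$ has prime
order, and let $\tilde h$ be its lift with $\sigma(\tilde h)=1$. Elements outside
$\widetilde H$ interchange the two summands of the induced representation. So
$h\in H$, and $l(\tilde h)=l(\tilde\lambda^{-1}\tilde h\tilde\lambda)=1$ for a
lift $\tilde\lambda$ of $\lambda$. Transport the chart at $p$ to $q$ by the
orientation preserving map $\lambda$. In both charts $h$ is then a right
multiplication by a unit quaternion, and in particular $\Sigma^h=\{p,q\}$. If $h$
has odd order, the two terms in (F3) are nonzero and have the same sign, which is
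impossible.

So $h$ is the unique element of $H$ acting as $-1$ on $T_p$, and it is central in
$K$. As $-\tilde h\notin\ker\sigma$, the lift $\tilde h$ is central in
$\widetilde K$. Now $\lambda$ has a fixed point, which is neither $p$ nor $q$, so
$h$ is not a power of $\lambda$. Hence the Abelian $2$-group $B=\gen{h,\lambda}$
is not cyclic, and it contains an involution of type $2$. Lemma~\ref{lem:sphere}
gives a model $V$ of $B$ and a $B$-map $\Sigma\to S(V)$ of degree $\pm1$. By
(F1), this map takes $\{p,q\}$ onto the unit sphere of the line $V^h$. So
$\lambda$ acts as $-1$ on $V^h$, and reverses the orientation of $(V^h)^\perp$.
The lifts of $h$ to $\Spin{5}$ are the Clifford volume elements
$\pm e_1e_2e_3e_4$ of $(V^h)^\perp$, so they anticommute with the lifts of
$\lambda$. Since $w_2(V)=\omega|_B$, this contradicts the centrality of
$\tilde h$.
\end{proof}

\noindent{\bf Remark.} The elements which interchange $p$ and $q$ need not be
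involutions, even if there is a normal subgroup $\ZZ_3\times\ZZ_3$ fixing just
$p$ and $q$. An example is the group generated by the diagonal cube roots of
unity on $\CC^2$ and by $(z_1,z_2,x)\mapsto(\bar z_2,z_1,-x)$, acting on
$S^4\subset\CC^2\oplus\RR$. Thus Lemma 1.4 in the arXiv version of \cite{CKS}
needs to be amended.

\begin{proof}[Proof of Proposition \ref{prop:local}]
The normalizer of $\gen g$ preserves $\Sigma^g$, so the first assertion follows
from the lemmas. For the second, let $A$ be an elementary Abelian minimal normal
subgroup. If $|A|$ is odd or equal to $2$, then $\Sigma^A$ is a $0$-sphere or a
$2$-sphere and the lemmas apply to $G$.

Let $A$ be a $2$-group of order at least $4$. Its centralizer has a model, in
which we may take $A$ diagonal. There are two possibilities.

(a) All involutions of $A$ have type $2$. Then \eqref{eq:type} forces $|A|=4$,
and $\Sigma^A$ is a circle by (F2). Put $F=A\setminus\{1\}$.

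(b) The set $F$ of involutions of type $0$ in $A$ is nonempty. The product of its
members is central in $G$, hence trivial by minimality. By \eqref{eq:type},
$|F|=5$ and $A$ is the full diagonal subgroup of $\SO{5}$. Here
$\Sigma^A=\emptyset$, since $\SO{4}$ has no subgroup $\ZZ_2^4$.

In both cases, for $a\in F$ the set $\Sigma^a\setminus\Sigma^A$ has two
components (discs or points), and every other member of $F$ interchanges them.
The action of $G$ on these pairs of components is a signed permutation
representation $\mu$ of odd degree $|F|$. On $A$ it is faithful and has
determinant $1$. Let $\nu:G\to\OO{2}$ be the action on $\Sigma^A$ in case (a),
and the zero-dimensional representation in case (b). Then
$$\pi=\nu\oplus(\det\nu\cdot\det\mu)\,\mu$$
maps $G$ to $\SO{5}$. An element of $\ker\pi$ centralizes $A$ and fixes
$\Sigma^A$ pointwise. It therefore lies in $A$, because the diagonal subgroups of
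$\SO{3}$ and $\SO{5}$ are their own centralizers; use the normal representation
at a point of $\Sigma^A$ in case (a), and the model in case (b). Hence $\pi$ is
injective.
\end{proof}

\begin{obs}\label{obs:odd}
Every subgroup $A\subset G$ of odd order is Abelian, and $N_G(A)/C_G(A)$ embeds
in the dihedral group $D_8$ of order $8$. If $G$ is non-Abelian simple, each
Sylow subgroup of odd order is inverted by some element of $G$.
\end{obs}

\begin{proof}
A minimal non-Abelian subgroup of $A$ would be solvable \cite{MM}, so it would
embed in $\SO{5}$. But the nontrivial complex irreducible characters of a group
of odd order have odd degree and are not real. In a real representation of degree
$5$ they must all be linear, so $A$ is Abelian.

For $A\ne1$, embed $N_G(A)$ in $\SO{5}$. Then $W=N_G(A)/C_G(A)$ faithfully
permutes the nontrivial weights of $A$, which form at most two pairs
$\{\chi,\chi^{-1}\}$. So $W\subset D_8$, and if $|W|\geq4$ then $W$ contains the
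center of $D_8$, which inverts $A$. If $A$ is a Sylow subgroup of a non-Abelian
simple group, transfer shows that $W$ fixes no nontrivial element of $A$. So
$W\ne1$, and $W$ inverts $A$ also when $|W|=2$.
\end{proof}

\section{Simple groups}

The remaining ingredient is the main result of \cite{MZ0}, which we prove
directly.

\begin{prop}\label{prop:simple}
If $G$ is non-Abelian simple, then $G\cong A_5$ or $A_6$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:simple}]
By Proposition~\ref{prop:local} we may suppose that the socle $L$ of $G$ is a
nonempty product of copies of $A_5$ and $A_6$. Two factors would give a subgroup
$A_4\times A_4$. By Proposition~\ref{prop:local} it would embed in the normalizer
of the diagonal subgroup of $\SO{5}$, whose order $16\cdot120$ is not divisible
by $9$. So $L$ is simple and $G\subset\mathrm{Aut}(L)$. Either $G$ embeds in
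$S_6$, or $G$ contains $\mathrm{PGL}_2(9)$ or $M_{10}$ \cite{At}. These two groups
induce $\ZZ_8$ and $Q_8$ on a Sylow $3$-subgroup, contrary to
Observation~\ref{obs:odd}. Finally, $S_6$ embeds in $\SO{5}$ by its standard
representation twisted by the sign.
\end{proof}

From now on $G$ is non-Abelian simple. Its order is even by
Observation~\ref{obs:odd}. We use the lists of finite subgroups of $\OO{3}$ and
of finite reflection groups of rank at most $4$ \cite{Hu}, and the following
results.

\begin{itemize}
\item {\it Burnside} \cite{KS}. A group with a cyclic Sylow $2$-subgroup has a
normal $2$-complement. Elements of an Abelian Sylow subgroup which are conjugate
in $G$ are conjugate in its normalizer.
\item {\it Thompson's transfer lemma} \cite{KS}. If $P^+$ has index two in a
Sylow $2$-subgroup of $G$, every involution of $G$ is conjugate into $P^+$.
\item {\it The $Z^*$-theorem} \cite{Gl}. Every involution of $G$ commutes with
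one of its other conjugates.
\item A simple group of order $60$ or $360$ is isomorphic to $A_5$ or $A_6$
\cite{Co}.
\end{itemize}

The proof of Proposition~\ref{prop:simple} has two stages.

\subsection*{Stage 1: there are no involutions of type 0}

Suppose that the set $D$ of involutions of type $0$ is nonempty. In a model of a
subgroup $K$, each $t\in D\cap K$ is minus the reflection in a unit vector, its
{\it root}, which is defined up to sign. We use the same letter for $t$ and its
root. The roots form a finite, possibly noncrystallographic, root system. Two
distinct elements of $D\cap K$ commute exactly when their roots are orthogonal.
Every $2$-subgroup centralizes an involution and so has a model. A {\it frame} is
a maximal commuting subset of $D$.

\begin{lemma}\label{lem:frames}
The set $D$ is a single conjugacy class of odd size. All frames have the same
size $k$, and $k=3$ or $5$.
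\end{lemma}

\begin{proof}
Distinct elements of $D$ have disjoint fixed-point sets, since each acts as $-1$
near its fixed points. A class $D_0\subset D$ thus has $2|D_0|$ fixed points in
all, and $G$ acts on them by even permutations. An element of $D_0$ acts as
$|D_0|-1$ transpositions, and an element of $D\setminus D_0$ as $|D_0|$
transpositions. So $|D_0|$ is odd and $D=D_0$.

A frame $F$ is the fixed-point set of the $2$-group $\gen F$ acting on $D$, so
$|F|$ is odd. The root system of a Sylow $2$-subgroup $P$ has components of types
$A_1$ and $I_2(2^j)$, $j\ge2$, since its reflection group is a $2$-group. Every
frame is conjugate into $P$, so its size is the rank $k\le5$ of this system. The
$Z^*$-theorem gives $k\neq1$.
\end{proof}

\begin{lemma}\label{lem:45}
In no model do two roots make an angle $\pi/4$. Consequently $P\cap D$ is a frame
for every Sylow $2$-subgroup $P$.
\end{lemma}

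\begin{proof}
Call two commuting elements $a,b\in D$ a {\it thick pair} if some $c\in D$
interchanges them by conjugation, that is, if $c=(a\pm b)/\sqrt2$ is a root. We
must show that there are no thick pairs. A model of $C_G(ab)$ shows that $c$
commutes with every other element of $D$ which commutes with $a$ and $b$.

Let $e$ be the number of rank two components in the root system of a Sylow
$2$-subgroup. By the last remark, $i$ disjoint thick pairs in a frame $F$,
together with their elements $c$, generate a $2$-group with $i$ orthogonal root
systems $I_2(4)$. So $i\le e$. On the other hand, given $a\in F$, there is a Sylow
$2$-subgroup of $G$ which contains $F$ and centralizes $a$, because $|D|$ is odd.
Hence $F\setminus\{a\}$ contains $e$ disjoint thick pairs. It follows that
{\it every thick pair in a frame meets another thick pair in that frame}.

Suppose that $\{a,b\}\subset F$ is thick. Replacing $a,b$ by $c$ and $c'=aca$
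gives a second frame, in which $\{c,c'\}$ is thick. After renaming, there are thus
$d,d'\in F\setminus\{a,b\}$ such that $\{a,d\}$ and $\{c,d'\}$ are thick. Let
$x,y\in D$ interchange these two pairs. All these elements commute with one
involution $z$: take $z\in F\setminus\{a,b,d,d'\}$ if $k=5$, and $z=abd=cc'd$ if
$k=3$. In a model of $C_G(z)$ we have $x=(a\pm d)/\sqrt2$ and
$y=(c\pm d')/\sqrt2$, so that
$$2\langle x,y\rangle\in\pm1/\sqrt2+\ZZ.$$
But twice the cosine of an angle between roots is an algebraic integer.
\end{proof}

\begin{lemma}\label{lem:three}
$k\neq3$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup, and suppose that $F=P\cap D=\{t_1,t_2,t_3\}$,
with $t_1$ central in $P$. No homomorphism $P\to\CC^*$ equals $-1$ on $F$. Indeed,
$t_1$ fixes an odd number of points of $G/P$, so the transfer of such a
homomorphism to $G$ would equal $-1$ on $t_1$.

Work in a model of $C_G(t_1)$, with $\RR^5=\RR^3\oplus\Pi$ and $\RR^3$ spanned by
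the roots $t_i$. Each $t_i$ acts as $-1$ on the plane $\Pi$. So the subgroup
$P^+\subset P$ acting on $\Pi$ by rotations is proper, of index two. The group
$Q=\gen{t_1t_2,t_2t_3}$ is the diagonal subgroup of $\SO{3}$, acting trivially on
$\Pi$. No element of $P\setminus P^+$ is diagonal on $\RR^3$, for otherwise its
product with some element of $Q$ would be $-1$ on $\RR^3$ and would lie in
$D\setminus F$. As $C_P(F)$ has index at most two, $P^+=C_P(F)=Q\times Z$, where
$Z$ is a group of rotations of $\Pi$. Multiplying by an element of $Q$, we find an
involution $y\in P\setminus P^+$ which fixes the vector $t_1$, interchanges the
lines of $t_2$ and $t_3$, and is a reflection on $\Pi$. If $|Z|=2$, then
$P=\gen F\rtimes\gen y$ has a homomorphism of the forbidden kind. So $Z$ contains
a quarter turn $g$.

By Thompson's lemma $y$ is conjugate into $P^+$, so it centralizes a frame. A
Sylow $2$-subgroup of $C_G(y)$ containing $t_1$ then contains a frame, to which
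$t_1$ belongs by Lemma~\ref{lem:45}. Thus some root $a\perp t_1$ is an eigenvector
of $y$. After changing the sign of $t_3$ if necessary,
$$a=\alpha(t_2+t_3)+\beta v,\qquad v\in\Pi,\quad|v|=1.$$
Here $\alpha\ne0$ since $F$ is a frame, and $\beta\ne0$ by Lemma~\ref{lem:45}. So
$t_2,t_3,a$ generate an irreducible root system of rank $3$, orthogonal to $t_1$.
It is not $B_3$, by Lemma~\ref{lem:45}. It is not $H_3$, which contains three
orthogonal roots. So it is $A_3$, whence $\alpha^2=1/4$ and $\beta^2=1/2$. Now
$$t_1,\qquad\alpha(t_2+t_3)\pm\beta v,\qquad\alpha(t_2-t_3)+\beta\,gv$$
are four orthogonal roots, contrary to $k=3$.
\end{proof}

\begin{lemma}\label{lem:five}
$k\neq5$.
\end{lemma}

\begin{proof}
Suppose that $k=5$. For $t\in D$, let $\Phi$ be the system of roots orthogonal to
$t$ in a model of $C_G(t)$. Its type is the same for all $t$. It has rank $4$ and
contains four orthogonal roots, so its reflection group contains $-1$. By
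Lemma~\ref{lem:45}, its components are among $A_1$, $H_3$, $D_4$, $H_4$ and
$I_2(2n)$ with $n\geq3$ odd.

Fix a frame $F$. Call a pair or triple $J\subset F$ {\it rich} if some element of
$D\setminus F$ commutes with all of $F\setminus J$. For $t\in F\setminus J$ this
means that, in $\Phi$, the span of $J$ contains a root outside $F$. If $\Phi$ has
$i\le2$ components $I_2(2n)$, then each $F\setminus\{t\}$ contains exactly $i$ rich
pairs. So $F$ has $5i/3$ rich pairs, and $i=0$. Likewise, if $\Phi=A_1\times H_3$,
then $F$ has $5/2$ rich triples, which is absurd.

Suppose that $\Phi=H_4$, and take $t,t'$ in it with $tt'$ of order $5$. In a model
of $N_G(\gen{tt'})$, consider the roots in the $3$-space orthogonal to $t$ and
$t'$; there is at least one. In $H_4$ every subsystem $I_2(5)$ is orthogonal to
another one. So each of these roots $s$ is orthogonal to a system $I_2(5)$ in the
$3$-space, and is the axis of a rotation of order $5$. This gives a finite
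subgroup of $\SO{3}$ with two perpendicular axes of order $5$, and there is no
such group.

Thus $\Phi=A_1^4$ or $D_4$, and there are no rich pairs or triples. If
$t_1,t_2\in F$ are distinct, every root of $C_G(t_1t_2)$ lies in their plane or is
orthogonal to it. Hence, for every frame $F$,
\begin{equation}\label{eq:frame}
D\cap C_G(t_1t_2)=F.
\end{equation}

We claim that {\it every $t\in D$ commutes with a member of $F$}. Put $u=t_1t_2$.
Since $t$ and $u$ are not conjugate, $tu$ has even order $2n$, and $z=(tu)^n$ is
an involution commuting with both. If $z\in D$, then $z\in F$ by \eqref{eq:frame}
and we are done. Otherwise $z$ is a product of two commuting elements of $D$.
Indeed, for even $n$ the element $tz$ is conjugate to $t$. For odd $n$ the element
$uz$ is conjugate to $t$, so $uz\in F$ and $z$ is an involution of type $2$ in the
diagonal group $\gen F$. By \eqref{eq:frame}, $D\cap C_G(z)$ is a frame, and it
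contains $t$. Also $z$ normalizes $F$, by \eqref{eq:frame}, and so commutes with
one of its five members. That member commutes with $t$, as claimed.

If $\Phi=A_1^4$, the claim gives $D=F$, so $\gen F$ is normal in $G$. Therefore
$\Phi=D_4$. Each member of $F$ commutes with $8$ elements of $D\setminus F$, whose
roots are $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$, and these commute with
no other member. Hence $|D|=45$. The claim also shows that any two elements of $D$
commute with a common one, so their product has order at most $3$.

Take $t,t'\in D$ with $x=tt'$ of order $3$, and a Sylow $3$-subgroup $T\ni x$.
Since $T$ is Abelian, in a model of $N_G(\gen x)$ it preserves the plane of the
roots $t,t'$. This plane contains only three elements of $D$, so the $T$-orbit of
$t$ has length at most $3$. But on a transitive $G$-set with $45$ points, every
$T$-orbit has length divisible by $9$.
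\end{proof}

Lemmas~\ref{lem:frames}, \ref{lem:three} and \ref{lem:five} show that
$D=\emptyset$.

\subsection*{Stage 2: counting the elements}

Let $u$ be a central involution of a Sylow $2$-subgroup $P$, and put $C=C_G(u)$.

\begin{lemma}\label{lem:dihedral}
All involutions of $G$ are conjugate, $P$ is dihedral (possibly a four-group), and
$C=O\rtimes P$ with $O$ Abelian of odd order. The proportion of elements of even
order in $G$ is $1/2-1/|P|$.
\end{lemma}

\begin{proof}
A model puts $C$ in $\OO{2}\times\OO{3}$, with $u=(-1,1)$. No element $(1,b)$ of
$C$ is an involution, since $(-1,b)$ would then have type $0$. So $P$ embeds in
$\OO{2}$. It is not cyclic, by Burnside's theorem, so it is dihedral. The subgroup
$C^+=C\cap(\SO{2}\times\SO{3})$ has index two in $C$, and its Sylow $2$-subgroup
$P\cap C^+$ is cyclic. Thompson's lemma now gives the first assertion, and
Burnside's theorem gives a normal $2$-complement $O$. The elements having $u$ as a
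power are those of $C^+\setminus O$. So the proportion is $(|C^+|-|O|)/|C|$.
\end{proof}

Call a maximal subgroup of odd order {\it free} if none of its nontrivial elements
commutes with an involution. By Observation~\ref{obs:odd}, a free subgroup $A$ is
the centralizer of each of its nontrivial elements. So it is a Hall subgroup, and
it meets its other conjugates trivially. The group $N_G(A)/A\subset D_8$ is
nontrivial and acts freely on $A\setminus\{1\}$. Its only involution is inversion,
so it is cyclic of order $2$ or $4$.

Let the conjugacy classes of free subgroups have orders $a_1,\dots,a_r$, and let
$n_i\in\{2,4\}$ be their indices in their normalizers. The $a_i$ are odd and
pairwise coprime, and $a_i\equiv1\pmod{n_i}$. The nontrivial elements of the
subgroups in the $i$-th class make up the proportion $f_i=(a_i-1)/(n_ia_i)$ of
$G$, and
$$f_i\in\{\tfrac13,\tfrac25,\tfrac37,\dots\},\ f_i<\tfrac12\ \text{ if }n_i=2;
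\qquad
f_i\in\{\tfrac15,\tfrac29,\tfrac3{13},\dots\},\ f_i<\tfrac14\ \text{ if }n_i=4.$$

\begin{lemma}\label{lem:four}
No nontrivial element of odd order centralizes a four-group.
\end{lemma}

\begin{proof}
Otherwise there is a four-group $Q$, with $u\in Q\subset P$, such that
$C_G(Q)=Q\times Z$ and $Z=C_O(Q)$ has order $m>1$. The normalizer $N_G(Q)$ is
transitive on the involutions of $Q$. If $P=Q$, this is Burnside's theorem. If
not, each of them is central in a dihedral group of order $8$ containing $Q$, and
this group interchanges the other two.

In any model, $Q$ acts by its three nontrivial characters on a $3$-space $V_3$,
and trivially on $V_3^\perp$. So $Z$ is a cyclic group of rotations of
$V_3^\perp$. Let $x\in Z$ have prime order, and take a model of
$M=N_G(\gen x)\supset N_G(Q)$. Then $M$ acts on $V_3$ with kernel $Z$. Its image
contains the tetrahedral rotation group. The image contains an orientation
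reversing element, since $x$ is conjugate to $x^{-1}$. It does not contain $-1$,
since $D=\emptyset$. So $M/Z$ is the full tetrahedral group $S_4$, and $M=N_G(Q)$
has order $24m$, independently of $x$.

It follows that $Z$ meets its other conjugates trivially, and that every subgroup
of odd order meeting $Z$ nontrivially lies in $M$. In particular $O\subset M$,
whence $O=Z$, $C\subset M$ and $|P|=8$. The maximal subgroups of odd order in $M$
have order $3m$ and are conjugate in $M$; let $B$ be one of them. Every maximal
subgroup of odd order in $G$ is free or conjugate to $B$.

If a conjugate $Z^g$ meets $B$ nontrivially, then $B$ is conjugate to $B^g$ in
$M^g$, so we may take $g\in N_G(B)$. Let $j$ be the number of such conjugates;
then $|N_G(B)|=j|N_M(B)|=6mj$. If $j>1$, then $m=3$ and $B\cong\ZZ_3\times\ZZ_3$.
In that case $j=2$, since $N_G(B)$ permutes the kernels of the two pairs of
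weights of $B$. An element of $B$ not conjugate into $Z$ has centralizer $B$.
Counting the elements of $G$ therefore gives
$$1=\frac1{|G|}+\frac38+\frac{m-1}{24m}+\frac{3m-1-j(m-1)}{6mj}+\sum f_i.$$

If $j=1$, then $\sum f_i=\frac14+\frac1{24m}-\frac1{|G|}$. This lies strictly
between $\frac14$ and $\frac13$, which no sum of $f_i$ does.

If $j=2$, then $\sum f_i=\frac{35}{72}-\frac1{|G|}$ and $|G|=72\prod a_i$, with
all $a_i\geq5$. So either $r=2$ and $n_1=n_2=4$, or $r=1$ and $n_1=2$. The first
case gives $a_1a_2+1=18(a_1+a_2)$, which fails modulo $4$. The second gives
$a_1=35$. Then $G$ has $105$ involutions and $36$ dihedral subgroups of order
$70$, no two of which share two involutions. But
$36\binom{35}{2}>\binom{105}{2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
By Lemma~\ref{lem:four}, the centralizer of a nontrivial element of odd order has
a cyclic Sylow $2$-subgroup, hence a normal $2$-complement. So every such element
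lies in a unique maximal subgroup of odd order.

Suppose that $O\ne1$, and let $A$ be the maximal subgroup of odd order containing
it. Then $C\subset N_G(A)=A\rtimes P$. If an involution $v=u^g\in P$ centralizes a
nontrivial element of $A$, then $A\cap O^g\neq1$, so $g\in N_G(A)$. Then $v$ is
conjugate to $u$ in $N_G(A)/A\cong P$, that is, $v=u$. Thus for a four-group
$\gen{u,v}\subset P$, both $v$ and $uv$ invert $A$. So $u$ centralizes $A$, and
$A=O$, $N_G(O)=C$.

Put $c=|C|$. Whether or not $O$ is trivial, the nontrivial elements of its
conjugates make up the proportion $(|O|-1)/c=1/|P|-1/c$ of $G$. All the other
maximal subgroups of odd order are free. Hence
\begin{equation}\label{eq:count}
\sum f_i=\frac12+\frac1c-\frac1{|G|},\qquad|G|=c\prod a_i.
\end{equation}
The sum exceeds $\frac12$, so $r\ge2$, and it is less than $\frac34$.

If all $n_i$ equal $2$, then $r=2$ and $\frac1c+\frac1{2a_1}+\frac1{2a_2}>\frac12$.
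As $4\mid c$, this forces $c=4$ and $\{a_1,a_2\}=\{3,5\}$. So $|G|=60$.

If some $n_i$ equals $4$, then $8\mid c$ and
$\sum f_i<\frac58<\frac15+\frac29+\frac29$. So $r=2$, and we may take $n_1=2$,
$n_2=4$. Now \eqref{eq:count} reads
$$\frac1c+\frac1{2a_1}+\frac1{4a_2}=\frac14+\frac1{ca_1a_2},
\qquad a_2\equiv1\pmod4.$$
If $c\geq16$, this forces $a_1=3$ and then $(c-12)(a_2-3)=32$. That is impossible,
since the left side is an odd multiple of $8$. So $c=8$ and $(a_1-4)(a_2-2)=7$,
whence $a_1=5$, $a_2=9$ and $|G|=360$. Thus $G\cong A_5$ or $A_6$.
\end{proof}

With Proposition~\ref{prop:simple} established, Theorem~\ref{thm:main} is proved.

\end{document}
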